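\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array,enumerate}
\usepackage{parskip}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\Tf}{\Theta^{\flat}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rmk}[lemma]{Remark}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\begin{document}

\title{$\SL_3$ dual pairs and orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Baki\'c, Gan and Savin on the dual pairs $\SL_3\times G$ in $p$-adic groups of type $E_n$: Howe duality for generic unitarizable representations of $\SL_3$, and multiplicity one for the associated symmetric space $G/H$. The first is reduced to a statement about orbital integrals on $3\times m$ matrices, by one argument that covers all the representations and all three groups. The second rests on the Gelfand--Kazhdan method.
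\end{abstract}
\maketitle

\section*{Introduction}

Let $E$ be the split adjoint group of type $E_n$, $n=6,7,8$, over a $p$-adic field $F$, and let $\Pi$ be its minimal representation. The decomposition
\begin{equation}\label{E:grading}
\mathfrak e=\mathfrak{sl}_3\oplus\mathfrak g\oplus (F^3\otimes J)\oplus (F^3\otimes J)^*
\end{equation}
gives commuting actions of $S=\SL_3$ and a group $G$ on $\Pi$. The group $G$ preserves a cubic norm $N_J$ on $J$, and it is transitive on $X_a=\{N_J=a\}$ for each $a\in F^\times$ (see \cite[Ch.~IX]{Ja} for $n=8$). Write $X_a=G/H_a$. The three cases are as follows, where $m$ is the largest coefficient of the highest root of $E_n$:
\[
\begin{array}{c||c|c|c}
n&6&7&8\\ \hline
G&(\SL_3\times\SL_3)/\mu_3&\SL_6&E_6\text{ (simply connected)}\\ \hline
J&M_3&\wedge^2F^6&F^{27}\\ \hline
H_a&\PGL_3&\Sp_6&F_4\\ \hline
m&3&4&6
\end{array}
\]
Let $U\subset S$ be the upper triangular unipotent group and $\psi$ a non-trivial character of $F$. Every Whittaker character of $U$ is conjugate to some $\psi_a(u)=\psi(au_{12}+u_{23})$. The big theta lift of an irreducible representation $\sigma$ of $S$ is $\Theta(\sigma)=(\Pi\otimes\sigma^\vee)_S$.

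Our aim is to give simple proofs of the two main theorems of Baki\'c, Gan and Savin \cite{BGS}. The first is Howe duality.

\begin{main}\label{T:A}
If $\sigma$ is an irreducible, unitarizable and generic representation of $\SL_3$, then $\Theta(\sigma)$ is non-zero, irreducible and unitarizable. Two such representations with isomorphic lifts are isomorphic, even if they are generic for different Whittaker characters.
\end{main}

The second concerns hermitian representations of $G$, those with $\bar\pi\cong\pi^\vee$.

\begin{main}\label{T:B}
If $\pi$ is irreducible and hermitian, then $\dim\Hom_{H_a}(\pi,\mathbb C)\le1$. Equality holds if and only if $\sigma\otimes\pi$ is a quotient of $\Pi$ for some $\psi_a$-generic $\sigma$ of finite length. The dimension is $0$ for the minimal representation of $G=E_6$.

Moreover, $\sigma$ can be chosen irreducible, except possibly when $n=7$ and $\sigma$ has the cuspidal support of the trivial representation, or $n=6$ and $\sigma$ has the cuspidal support of a non-generic representation.
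\end{main}

These statements make two points in the introduction of \cite{BGS} more precise. For $n=6$ we use the $F$-points of the quotient by $\mu_3$, as is done in \cite[\S5]{BGS}, and in Theorem \ref{T:B} we say when $\sigma$ is irreducible. Remarks \ref{R:A} and \ref{R:B} explain why both precautions are needed.

In \cite{BGS}, both theorems come from a period ping-pong with the dual pair $G_2\times H_a$. This requires the lift of the trivial representation of $H_a$ to $G_2$, and its restriction to $\SL_3$. It also requires knowing beforehand that $\Theta(\sigma)$ is unitarizable. That is checked family by family, using Jacquet modules of $\Pi$, a similitude theta correspondence and the structure of degenerate principal series. We need none of these, and no result of \cite{BGS} enters our proofs. On the other hand, we do not recover the Langlands parameters of the lifts found there.

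We work instead with a second copy of $\SL_3$, lying inside $G$. Along a two-dimensional unipotent subgroup of this copy, the twisted coinvariants of $\Pi$ are essentially the functions on $3\times m$ matrices, with $S$ acting linearly. Since $m\geq3$, the generic $S$-orbits are closed and free. The key step is that integrals over these orbits detect all $\sigma$-coinvariants. Indeed, on their common kernel a certain dilation has eigenvalues inside the unit circle and, by the Fourier transform, also outside it. Positivity of the natural form on $\Theta(\sigma)$ follows. Irreducibility follows as well, because $G$ moves a generic orbit to a fixed one.

Several of the ingredients are borrowed. The form on $\Theta(\sigma)$, and the proof of positivity by unfolding to free orbits, originate in Li's work on the stable range \cite{Li}. Loke and Savin \cite{LS} estimate and integrate matrix coefficients of real minimal representations in a similar way. The combination of the rank filtration with the Fourier transform goes back to Tate, Weil and Godement--Jacquet; the closest precedent for our key step is the paper of Fang, Sun and Xue \cite{FSX}. The passage from an exceptional dual pair to a classical one through a Fourier--Jacobi module is due to Karasiewicz--Savin \cite{KaS} and Hanzer--Savin \cite{HS}, and \cite{KaS} also counts constituents with a twisted Jacquet module. The link between $\Pi_{U,\psi_a}$ and $G/H_a$ is that of \cite{BGS}, and its $L^2$ version is due to Gan and Gomez \cite{GG}. Our proof of multiplicity one follows Gelfand and Kazhdan \cite{GK}, whose method Heumos and Rallis \cite{HR} applied to symplectic periods.

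\subsection*{Overview}
Section \ref{S:min} collects what we need about $\Pi$. The key step is carried out in Section \ref{S:orb}, and it is transferred to $\Theta(\sigma)$ in Section \ref{S:form}. Theorem \ref{T:A} is proved in Section \ref{S:howe} and Theorem \ref{T:B} in Section \ref{S:mult}.

\subsection*{Notation and conventions}
The field $F$ has characteristic $0$, uniformizer $\varpi$, and $|\varpi|=q^{-1}$. Algebraic groups are identified with their $F$-points. Representations are smooth, and Jacquet modules and induction are not normalized. A subscript group denotes coinvariants, and $C_c(X)$ is the space of locally constant, compactly supported functions on $X$. For an $S$-module $W$ we put $W_\sigma=(W\otimes\sigma^\vee)_S$. The hermitian dual $\overline{\sigma^\vee}$ is denoted by $\sigma^*$. Finally, $\|g\|$ is the operator norm of $g\in E$ on $\mathfrak e$, relative to a Chevalley lattice.

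\section{The minimal representation}\label{S:min}

We use two known facts about $\Pi$: its Satake parameter, and its restriction to the Heisenberg parabolic.

\subsection{Matrix coefficients}
The representation $\Pi$ is unitarizable. It is the spherical representation with the dominant real parameter $\rho-\lambda$, where $\lambda$ is the fundamental weight of the branch node \cite{KS,MS,GS}. In particular, $\Pi$ is preserved by complex conjugation and by automorphisms of $\mathfrak e$.

\begin{lemma}\label{L:decay}
The matrix coefficients of $\Pi$ are $O(\|g\|^{-m/2+\epsilon})$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
Each coefficient is a finite combination of two-sided translates of the zonal spherical function. Let $\mu$ be a dominant cocharacter. By the standard estimate (see \cite{Ma}), the spherical function at $\mu(\varpi)$ is at most $q^{\langle\rho-\lambda,\mu\rangle}q^{-\langle\rho,\mu\rangle}=q^{-\langle\lambda,\mu\rangle}$ times a polynomial in $\mu$. Let $\gamma$ be the highest root, so that $\|\mu(\varpi)\|=q^{\langle\gamma,\mu\rangle}$ and $\lambda-s_\gamma\lambda=m\gamma$. Since $-\lambda$ is Weyl conjugate to $\lambda$, we get $m\langle\gamma,\mu\rangle\le2\langle\lambda,\mu\rangle$.
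\end{proof}

\subsection{The Heisenberg parabolic}\label{SS:heis}
Let $Z$ be the center of $U$ and $\cM\cN$ its normalizer in $E$. The radical $\cN\supset U$ is a Heisenberg group with center $Z$, and $G$ maps into $\cM$. We use the usual Freudenthal coordinates, for which see \cite{GS} or \cite[\S2]{KaS}. The characters of $\cN/Z$ are the quadruples
\[
(\alpha,j,l,\beta)\in F\oplus J\oplus J^*\oplus F,
\]
and such a character restricts to $U$ as $\psi(\beta u_{12}+\alpha u_{23})$. Let $\#$ denote the quadratic adjoint maps between $J$ and $J^*$, and $\times$ their polarizations. The group $\cM$ contains unipotent elements $n_+(j')$, $j'\in J$, and $n_-(l')$, $l'\in J^*$. They change the second coordinate by
\begin{equation}\label{E:npm}
n_+(j'):\ j\mapsto j+\alpha j',\qquad n_-(l'):\ j\mapsto j+l\times l'+\beta l'^{\#},
\end{equation}
and $n_+(j')$ preserves $\alpha$. Let $\Omega$ be the minimal non-zero $\cM$-orbit. Its points with $\alpha\neq0$ are the non-zero multiples of
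\[
\omega(j)=(1,j,j^\#,N_J(j)),\qquad j\in J.
\]

\begin{prop}[{\cite[Theorem 6.1]{MS}}]\label{P:MS}
There is an exact sequence
\[
0\to C_c(\Omega)\to\Pi_Z\to\Pi_{\cN}\to0 .
\]
An element $u\in\cN$ sends $f\in C_c(\Omega)$ to $\omega(u)f(\omega)$. An element $g\in\cM$ acting on $Z$ by the scalar $\nu$ sends $f$ to $|\nu|^{m-1}f(g^{-1}\omega)$. On $\Pi_\cN$, the element $\diag(t,1,t^{-1})\in S$ has eigenvalues $|t|^m$ and $|t|^{2m-2}$.
\end{prop}

Thus $\Pi_{\cN,\omega}=\mathbb C$ for $\omega\in\Omega$. Write $f_v(\omega)$ for the image of $v\in\Pi$ in this line. Put
\[
\cA=\{u\in U: u_{12}=0\}\cong F^2,\qquad \chi(u)=\psi(u_{23}),\qquad Rv(j)=f_v(\omega(j)).
\]
Twisted coinvariants are exact, so $R$ induces isomorphisms of $G$-modules
\begin{equation}\label{E:models}
\Pi_{\cA,\chi}\cong C_c(J),\qquad \Pi_{U,\psi_a}\cong C_c(X_a).
\end{equation}
On $C_c(J)$, the elements $n_+(j')$ act by translations, and the root subgroups of $\cN$ dual to the coordinate $j$ act by multiplication by the characters of $J$. All of these elements centralize $\cA$.

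\subsection{A second $\SL_3$}\label{SS:second}
Let $S'\cong\SL_3$ be the subgroup of $G$ given by two adjacent simple roots. All subsystems $A_2$ of $E_n$ are Weyl conjugate. Hence \S\ref{SS:heis} applies to $S'$, and we mark the resulting objects with a prime. Now $S$ centralizes $S'$, so it acts on $J'$. The decomposition of $J'$ under this root subgroup $\SL_3$ is
\[
J'=\Hom(A,V)\oplus\Hom(V,B)\oplus\Hom(B,A),
\]
where $V$ is a standard representation of $S$, and $A$, $B$ are trivial $S$-modules of dimensions $3$ and $m-3$. For $j=(x,y,z)$,
\begin{equation}\label{E:tits}
\begin{aligned}
N_{J'}(j)&=\det x+\det y+\det z-\tr(zyx),\\
j^\#&=(x^\#-zy,\ y^\#-xz,\ z^\#-yx).
\end{aligned}
\end{equation}
Here $\#$ of a matrix is its adjugate, and $\det$ and $\#$ of a non-square matrix are $0$. The adjoint map on $J'^*$ is given by the same rule, with the arrows reversed. For $n=8$ this is the first Tits construction \cite[Ch.~IX]{Ja}. For $n=7$ it is the expansion of a Pfaffian in $3\times3$ blocks.

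We record two properties of $G$. First, the two simple roots of $S'$ map the maximal torus of $G$ onto $F^\times\times F^\times$. For $n=6$ this is the reason for dividing by $\mu_3$. Second, let $G_1$ be the normal subgroup of $G$ generated by $\cA'$. It is $G$ if $n=7,8$ and $S'$ if $n=6$. In each case it is transitive on every $X_a$.

\section{Some orbital integrals}\label{S:orb}

In this section we study the $\sigma$-coinvariants of $C_c(J')$. Only the group $S$ is involved.

\subsection{Tame representations}
We call a finite length representation $\sigma$ of $S$ \emph{tame} if its matrix coefficients are $O(\|s\|^{m/2-2-\eta})$ for some $\eta>0$. This property passes to $\sigma^\vee$, to $\sigma^*$, and to the twist of $\sigma$ by $s\mapsto s^{-\top}$.

For $r=1,2$, let $P_r$ be the upper triangular parabolic stabilizing an $r$-dimensional subspace $V_r\subset V$, and let $U_r$ be its radical. Put
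\[
t_1=\diag(\varpi^2,\varpi^{-1},\varpi^{-1}),\qquad t_2=\diag(\varpi,\varpi,\varpi^{-2}).
\]
By Casselman's description of the asymptotics of matrix coefficients (\cite[\S4]{Ca}, \cite[\S I.4]{Wa}), $\sigma$ is tame if and only if
\begin{equation}\label{E:exp}
\text{the eigenvalues of $t_r$ on $\sigma_{U_r}$ have absolute value less than $q^{3m/2-6}$}\quad(r=1,2).
\end{equation}

\begin{lemma}\label{L:tame}
Assume that the constituents of $\sigma$ lie in a principal series whose normalized parameter has real part $(\kappa,0,-\kappa)$, with $0\le\kappa<m/2-1$. Then $\sigma$ is tame. Every irreducible unitarizable generic representation is tame.
\end{lemma}

\begin{proof}
In the first case the eigenvalues in \eqref{E:exp} are bounded by $q^{3\kappa-3}$. For tempered $\sigma$ they are bounded by $q^{-3}$. By \cite{T1,T2}, a unitarizable generic representation is either tempered or lies in such a principal series with $\kappa<1/2$.
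\end{proof}

\subsection{A pairing}
Let $\sigma$ be irreducible and tame. Let $W$ be an $S$-module with an invariant inner product whose matrix coefficients are $O(\|s\|^{-m/2+\epsilon})$ for all $\epsilon>0$. By the Cartan decomposition, $\|s\|^{-2-\eta}$ is integrable on $S$ for $\eta>0$. Hence
\begin{equation}\label{E:pairing}
(v\otimes u,\,v'\otimes u')=\int_S\langle sv,v'\rangle\langle su,u'\rangle\,ds
\end{equation}
converges absolutely, and defines a sesquilinear pairing of $W_\sigma$ with $W_{\sigma^*}$. If $\sigma$ is unitarizable, we identify $\sigma^*$ with $\sigma$ by an inner product, and \eqref{E:pairing} is a hermitian form on $W_\sigma$.

By Lemma \ref{L:decay} we may take $W=\Pi$. We may also take $W=C_c(X)$, where $X=V^m$ or $J'$, since a lattice $L$ in $V$ or $V^*$ satisfies $\mathrm{vol}(sL\cap L)=O(\|s\|^{-1/2})$.

Let $X^\circ$ be the set of matrices of rank $3$ if $X=V^m$, and the set $\{\det x\ne0\}$ if $X=J'$. Its $S$-orbits are free and closed in $X$. So, for $j\in X^\circ$, we have the orbital integral
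\[
I_j:C_c(X)_\sigma\to\sigma^\vee,\qquad I_j(\varphi\otimes u)=\int_S\varphi(s^{-1}j)\,su\,ds,
\]
and $I_j\Phi$ is locally constant in $j$. The integral \eqref{E:pairing} still converges when the functions in it are replaced by their absolute values. Since $X^\circ$ has full measure, Fubini's theorem gives
\begin{equation}\label{E:unfold}
(\Phi,\Psi)=\int_{S\backslash X^\circ}\langle I_j\Phi,I_j\Psi\rangle\,dj .
\end{equation}

\begin{prop}\label{P:key}
The pairing of $C_c(J')_\sigma$ with $C_c(J')_{\sigma^*}$ is non-degenerate. Consequently the $I_j$ have no common kernel on $C_c(J')_\sigma$, and the pairing is positive definite if $\sigma$ is unitarizable.
\end{prop}

\begin{proof}
The second sentence follows from the first by \eqref{E:unfold}. The Fourier transform in $y$ is an isometric $S$-isomorphism from $C_c(J')$ onto $C_c(V^m)\otimes C_c(\Hom(B,A))$. So it suffices to treat $X=V^m$ and, by symmetry, to show that the left kernel $\mathcal K\subset C_c(X)_\sigma$ is zero. The dilation
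\[
D\varphi(j)=q^{-3m/2}\varphi(\varpi j)
\]
is unitary and commutes with $S$. Hence it preserves $\mathcal K$. Consider the exact sequence
\[
C_c(X^\circ)_\sigma\to C_c(X)_\sigma\to C_c(X\setminus X^\circ)_\sigma\to0.
\]
The principal bundle $X^\circ\to S\backslash X^\circ$ is trivial wherever a given $3\times3$ minor is non-zero. Thus the orbital integrals identify $C_c(X^\circ)_\sigma$ with the compactly supported sections of the associated bundle with fiber $\sigma^\vee$. The same holds for $\sigma^*$, and \eqref{E:unfold} pairs the two spaces of sections non-degenerately. Therefore $\mathcal K$ embeds into $C_c(X\setminus X^\circ)_\sigma$.

We filter the last space by rank. In rank $0$, $D$ acts by $q^{-3m/2}$. For $r=1,2$, the functions on the matrices of rank $r$ form $\ind_{P_r}^SC_c(Y_r)$, where $Y_r$ is the set of surjections $F^m\to V_r$. The $\sigma$-coinvariants of this module are
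\[
\big(C_c(Y_r)\otimes(\sigma^\vee)_{U_r}\otimes\delta_{P_r}^{-1}\big)_{P_r/U_r}.
\]
The element $t_r$ acts trivially on this space. It acts on $V_r$ by $\varpi^{3-r}$, hence on $C_c(Y_r)$ by $(q^{3m/2}D)^{r-3}$. Also $\delta_{P_r}^{-1}(t_r)=q^6$. Therefore $D^{3-r}$ is induced by the operator
\[
q^{6-3m(3-r)/2}\,t_r\quad\text{on }(\sigma^\vee)_{U_r}.
\]
This Jacquet module has finite length, and by \eqref{E:exp} the eigenvalues of the operator have absolute value less than $1$. It follows that $p(D)\mathcal K=0$ for a polynomial $p$ with all roots in the open unit disc.

The same argument applies to $(V^*)^m$. The Fourier transform $C_c(V^m)\to C_c((V^*)^m)$ is an isometric $S$-isomorphism, and it turns $D$ into $D^{-1}$. Thus $\tilde p(D^{-1})\mathcal K=0$ for a second polynomial $\tilde p$ with all roots in the open unit disc. Since $p(D)$ and $\tilde p(D^{-1})$ are coprime in $\mathbb C[D^{\pm1}]$, we conclude that $\mathcal K=0$.
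\end{proof}

\section{The form on $\Theta(\sigma)$}\label{S:form}

We continue to assume that $\sigma$ is irreducible and tame. For $W=\Pi$, formula \eqref{E:pairing} is a $G$-invariant pairing of $\Theta(\sigma)$ with $\Theta(\sigma^*)$. We compute it by Fourier analysis on $\cA'$. Note that $R'$ induces an isomorphism $\Theta(\sigma)_{\cA',\chi'}\cong C_c(J')_\sigma$.

\begin{prop}\label{P:form}
The kernel of the pairing in $\Theta(\sigma)$ is the space of $\cA'$-fixed vectors. If $\sigma$ is unitarizable, the pairing is positive semi-definite.
\end{prop}

\begin{proof}
For $h\in\cA'\cong F^2$ we have $\|h\|=\max(1,|h|)^2$. Since $m\ge3$, Lemma \ref{L:decay} shows that
\[
\int_{\cA'}\langle hv,v'\rangle\,\overline{\chi'(h)}\,dh\qquad(v,v'\in\Pi)
\]
converges absolutely. It defines a sesquilinear form on $\Pi_{\cA',\chi'}=C_c(J')$ that is invariant under the centralizer of $\cA'$. View this form as a distribution on $J'\times J'$. Invariance under multiplication by characters forces it to live on the diagonal, and invariance under translations makes it a multiple of Haar measure there. So the integral equals $c\langle R'v,R'v'\rangle$ for a constant $c$.

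The upper left $\SL_2\subset S'$ is transitive on the non-trivial characters $\chi'_g(h)=\chi'(ghg^{-1})$ of $\cA'$. Let $\cA'_k=\{|h|\le q^k\}$, let $e_k$ be the operator of averaging over $\cA'_k$, and let $\mathcal Y_k$ be the set of characters that are non-trivial on $\cA'_k$. Fourier inversion gives
\[
\langle v,v'\rangle-\langle e_kv,v'\rangle=c\int_{\mathcal Y_k}\langle R'gv,R'gv'\rangle\,d\chi'_g .
\]
Taking $v=v'$ shows that $c>0$. Now replace $v$ by $sv$, $s\in S$. The integrand vanishes unless $\chi'_g$ is trivial on the stabilizer of $v'$ in $\cA'$, and it is locally constant uniformly in $s$. So the integral is a finite sum, over points that do not depend on $s$. We may therefore integrate over $S$, and we obtain
\[
(\Phi,\Psi)-(e_k\Phi,\Psi)=c\int_{\mathcal Y_k}(R'g\Phi,R'g\Psi)\,d\chi'_g
\]
for $\Phi\in\Theta(\sigma)$ and $\Psi\in\Theta(\sigma^*)$. From the action on the Lie algebras of $S$ and $S'$ we see that $\|sh\|\ge\max(\|s\|,\|h\|)$. By Lemma \ref{L:decay} and dominated convergence, $(h\Phi,\Psi)\to0$ as $h\to\infty$ in $\cA'$. Hence $(e_k\Phi,\Psi)\to0$, and
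\begin{equation}\label{E:plancherel}
(\Phi,\Psi)=c\lim_{k\to\infty}\int_{\mathcal Y_k}(R'g\Phi,R'g\Psi)\,d\chi'_g .
\end{equation}

Positivity now follows from Proposition \ref{P:key}. Next, $\Phi$ is fixed by $\cA'$ if and only if it vanishes in the coinvariants for every non-trivial character of $\cA'$, that is, $R'g\Phi=0$ for all $g\in\SL_2$. By \eqref{E:plancherel}, such a vector lies in the kernel.

If $\Phi$ is not fixed, we may assume after a translation that $R'\Phi\ne0$. Proposition \ref{P:key} provides $\Psi$ with $(R'\Phi,R'\Psi)\neq0$. Replace $\Psi$ by its $\chi'$-isotypic component under a large compact open subgroup of $\cA'$. This cuts the integral in \eqref{E:plancherel} down to a small neighborhood of $\chi'$, on which the integrand is a non-zero constant. So $\Phi$ is not in the kernel.
\end{proof}

The kernel is $G$-stable, so it is also the space of $G_1$-fixed vectors. We set
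\[
\Tf(\sigma)=\Theta(\sigma)/\Theta(\sigma)^{G_1}.
\]

\section{Howe duality}\label{S:howe}

Here we prove Theorem \ref{T:A}. We first show that a single Fourier coefficient detects every submodule of $\Tf(\sigma)$, and then we rule out $G_1$-fixed vectors.

\subsection{A Fourier coefficient}
Let $N=\cN'\cap G$. Fix $x_0\in\Hom(A,V)$ of determinant $1$, put $\omega_0=\omega(x_0,0,0)\in\Omega'$, and let $\xi$ be the restriction of $\omega_0$ to $N$. Restriction to $N$ retains the $S$-fixed coordinates of a character. By \eqref{E:tits}, the points of $\Omega'$ that restrict to $\xi$ are the $\omega(x,y,z)$ with
\[
z=0,\qquad yx=0,\qquad \det x+\det y=1.
\]
One of $x,y$ is invertible, so the other is zero. Thus these points form one free $S$-orbit if $n=6,7$, and two if $n=8$. Proposition \ref{P:MS} gives
\begin{equation}\label{E:coeff}
\Pi_{N,\xi}\cong C_c(\{\det x=1\})\oplus C_c(\{\det y=1\}).
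\end{equation}
The group $\SL(A)\times\SL(B)$ maps into $G$ and fixes $\xi$. As a module for this group,
\begin{equation}\label{E:coeff2}
\Tf(\sigma)_{N,\xi}=\Theta(\sigma)_{N,\xi}\cong(\sigma^\vee\boxtimes1)\oplus(1\boxtimes\sigma^\vee).
\end{equation}
In both formulas the second summand occurs only for $n=8$.

Let $\Omega^\circ$ be the set of points of $\Omega'$ with $\alpha\ne0$ and invertible $x$-component. For $\omega\in\Omega^\circ$ define
\[
I_\omega:\Theta(\sigma)\to\sigma^\vee,\qquad I_\omega(v\otimes u)=\int_Sf'_v(s^{-1}\omega)\,su\,ds .
\]
This map factors through $\Tf(\sigma)$, because $\omega$ is non-trivial on $\cA'$. We have $I_{\omega(j)}=I_j\circ R'$, and $I_{\omega_0}$ is the projection onto the first summand of \eqref{E:coeff2}.

\begin{prop}\label{P:detect}
Let $\sigma$ be irreducible and tame. Then $I_{\omega_0}$ is non-zero on every non-zero submodule $\pi$ of $\Tf(\sigma)$. Moreover, $\Tf(\sigma)$ is admissible.
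\end{prop}

\begin{proof}
Let $O$ be the set of $\omega\in\Omega^\circ$ such that $I_\omega$ is non-zero on $\pi$. A translate of a point of $O$ by $S$ or by $\cM'\cap G$ is again in $O$, as long as it lies in $\Omega^\circ$.

The preimage of $\pi$ in $\Theta(\sigma)$ is not fixed by $\cA'$, so $R'$ is non-zero on it. By Proposition \ref{P:key}, $\omega(x,y,z)\in O$ for a non-empty open set of triples. We move one of these points to $\omega_0$. The elements $n_+(z)$, $z\in\Hom(B,A)$, and $n_-(w)$, $w\in\Hom(A,B)$, are exponentials of $S$-fixed elements of $\mathfrak e$, so they come from $G$.

Applying $n_+(-z)$, we find a non-empty open set of pairs $(x,y)$ with $\omega(x,y,0)\in O$. Next apply $n_-(w)$ with $w=y(x^\#)^{-1}$. By \eqref{E:npm} and \eqref{E:tits}, the new $y$-component is $y-wx^\#=0$. The new $\alpha$ and the determinant of the new $x$-component are rational functions of $(x,y)$, and they do not vanish when $y=0$. So we can choose $(x,y)$ in our open set such that the new point lies in $\Omega^\circ$. Another application of $n_+$ removes its $z$-component. Now both $\alpha$ and $\beta$ are non-zero, and by \S\ref{SS:second} the torus of $G$ scales both to $1$. The result is a point $\omega(x_1,0,0)$ with $\det x_1=1$. It is $S$-conjugate to $\omega_0$, so $\omega_0\in O$.

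For admissibility, recall that $C_c(K\backslash G/K')$ is finitely generated over the Bernstein center of $G$, for all compact open subgroups $K,K'$ \cite{Be}. The module \eqref{E:coeff2} has length at most two, so it is killed by an ideal $\mathfrak i$ of finite codimension in the center. The submodule $\mathfrak i\,\Tf(\sigma)$ is killed by $I_{\omega_0}$, so it is zero. Hence finitely generated submodules of $\Tf(\sigma)$ have finite length, and every non-zero submodule meets the socle. By the first part, the socle has length at most two. Two suitable smooth functionals therefore embed $\Tf(\sigma)$ into two copies of the space of smooth functions on $K\backslash G$ killed by $\mathfrak i$, for some $K$. That space is admissible, by the finite generation just recalled.
\end{proof}

\subsection{Invariant functionals}
We now return to the coordinates of \S\ref{SS:heis} for the group $S$ itself.

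\begin{lemma}\label{L:triv}
Let $\sigma$ be tame and generic, of finite length. Then no surjective $S$-map $T:\Pi\to\sigma$ is $G_1$-invariant.
\end{lemma}

\begin{proof}
Suppose that $T$ is invariant, and let $\ell\ne0$ be a $\psi_a$-Whittaker functional on $\sigma$. Let $\mu_b$ be the measure $|dj/dN_J|$ on $X_b$. By \eqref{E:models} and the transitivity of $G_1$ on $X_a$, we may assume that $\ell(Tv)=\mu_a(Rv)$.

The norm $N_J$ is a submersion at any $j_0$ with $N_J(j_0)=0$ and $j_0^\#\ne0$. Choose $v$ so that $\varphi=Rv$ is the characteristic function of a small neighborhood of such a point. Then $\mu_b(\varphi)$ is a positive constant for small $b$. Since $t_1^{-1}\omega(j)=\omega(\varpi j)$, Proposition \ref{P:MS} gives $R(t_1v)(j)=q^{-3(m-1)}\varphi(\varpi j)$. As $\dim J=6m-9$, we obtain
\[
\ell(t_1^kTv)=q^{-3k(m-1)}\,q^{k(\dim J-3)}\,\mu_{a\varpi^{3k}}(\varphi)=q^{k(3m-9)}\,\mu_{a\varpi^{3k}}(\varphi).
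\]

On the other hand, let $p$ be the minimal polynomial of $t_1$ on $\sigma_{U_1}$. The vector $p(t_1)Tv$ is a sum of vectors $hu-u$ with $h\in U_1$ and $u\in\sigma$. Since $t_1$ contracts $U_1$, we have $\ell(t_1^kp(t_1)Tv)=0$ for large $k$. This is a linear recurrence for the sequence $\ell(t_1^kTv)$, and by \eqref{E:exp} the sequence is $o(q^{k(3m/2-6)})$. But $3m-9>3m/2-6$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T:A}}
Let $\sigma$ be irreducible, unitarizable and generic. It is tame by Lemma \ref{L:tame}. By Propositions \ref{P:form} and \ref{P:detect}, $\Tf(\sigma)$ is unitarizable and admissible, so it is a direct sum of irreducible representations. For each summand $\pi$, the map $I_{\omega_0}$ exhibits $\sigma^\vee$ as an $\SL(A)$-quotient of $\pi_{N,\xi}$. Since $\sigma$ is non-trivial, $\sigma^\vee$ occurs exactly once in the $\SL(A)$-module \eqref{E:coeff2}. Hence $\Tf(\sigma)$ is non-zero and irreducible. It also determines $\sigma$, because $\sigma^\vee$ is the only non-trivial $\SL(A)$-constituent of \eqref{E:coeff2}.

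It remains to prove that $\Theta(\sigma)^{G_1}=0$. If not, choose a smooth functional $\ell$ on $\Theta(\sigma)$ that is non-zero on this subspace. Then $g\mapsto g\ell-\ell$ is a locally constant cocycle of $G_1$ with values in the unitarizable representation $\Tf(\sigma)^\vee$. The group $G_1$ is almost simple of rank at least two, so it has property (T). Consequently every continuous cocycle of $G_1$ in a unitary representation is a coboundary \cite[Theorems 1.6.1 and 2.12.4]{BHV}. Thus $g\ell-\ell=g\ell_1-\ell_1$ for some $\ell_1$ in the completion of $\Tf(\sigma)^\vee$.

Regard $\ell_1$ as a linear functional on $\Tf(\sigma)$. Then $\ell-\ell_1$ is a non-zero $G_1$-invariant functional on $\Theta(\sigma)$. Equivalently, it is a non-zero $G_1$-invariant $S$-map $\Pi\to\sigma$. This contradicts Lemma \ref{L:triv}. \qed

\begin{rmk}\label{R:A}
For $n=6$, irreducibility can fail under $\SL_3\times\SL_3=S'\times\SL(A)$. By \eqref{E:models} for $S'$, the $\SL(A)$-module $\Theta(\sigma)_{U',\psi_b}$ is the conjugate of $\sigma^\vee$ by a matrix of determinant $b$. If $\Theta(\sigma)$ were an irreducible outer tensor product, these conjugates would all be isomorphic. This is false when $\sigma$ is a summand of a reducible unitary principal series.
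\end{rmk}

\section{Multiplicity one}\label{S:mult}

We turn to Theorem \ref{T:B}. For an irreducible representation $\pi$ of $G$, put $\Theta(\pi)=(\Pi\otimes\pi^\vee)_G$. Then $\sigma\otimes\pi$ is a quotient of $\Pi$ exactly when $\sigma$ is a quotient of $\Theta(\pi)$. By \eqref{E:models},
\begin{equation}\label{E:seesaw}
\Theta(\pi)_{U,\psi_a}\cong(C_c(G/H_a)\otimes\pi^\vee)_G\cong(\pi^\vee)_{H_a}.
\end{equation}
The matrix $\diag(a,1,1)$, together with a similitude of $N_J$ with multiplier $a^{-1}$, gives an automorphism of \eqref{E:grading}. It pulls $\psi_1$ back to $\psi_a$, so by \eqref{E:seesaw} it reduces Theorem \ref{T:B} to the case $a=1$. We write $H=H_1$.

\subsection{Double cosets}
The group $H$ fixes a point $e$ of norm $1$, and $J$ is a split cubic Jordan algebra with unit $e$. There is an involution $\vartheta$ of $G$ fixing $H$ such that $g^t=\vartheta(g)^{-1}$ acts on $J$ as the adjoint of $g$ for the trace form. Two elements of $J$ are $H$-conjugate if they have the same characteristic polynomial and the same minimal polynomial. For $n=6$ this is the rational canonical form, and for $n=7$ it is the classification of pairs of alternating forms \cite{Sc}. For $n=8$ it is a theorem of Jacobson \cite[Ch.~IX]{Ja}; see also \cite{Fa}.

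\begin{lemma}\label{L:cosets}
For every $g\in G$ we have $g^t\in HgH$.
\end{lemma}

\begin{proof}
We must show that $x=ge$ and $y=g^te$ are $H$-conjugate. We use the identities $(gj)^\#=\vartheta(g)j^\#$ and $Q_{gj}=gQ_jg^t$, where $Q$ is the quadratic representation of $J$. They give
\[
(e,\ x,\ x^2)=g\,(y^{-1},\ e,\ y).
\]
So the minimal polynomials of $x$ and $y$ have the same degree. Since $N_J(y)=1$, we also have
\[
N_J(te-x)=N_J(ty^{-1}-e)=N_J(te-y).
\]
A cubic characteristic polynomial and the degree of the minimal polynomial together determine the minimal polynomial.
\end{proof}

\begin{prop}\label{P:GK}
Let $\pi$ be irreducible and hermitian, with $\Hom_H(\pi,\mathbb C)\ne0$. Then this space is one-dimensional, and $\bar\pi\cong\pi^\vartheta$.
\end{prop}

\begin{proof}
By Lemma \ref{L:cosets} and \cite[Theorems 6.13 and 6.15]{BZ}, every $H$-bi-invariant distribution on $G$ is invariant under $g\mapsto g^t$. We now argue as in \cite{GK}. Let $\ell$ and $\ell'$ be non-zero invariant functionals on $\pi$ and on $\pi^\vee\cong\bar\pi$. They define surjections $f\mapsto f\ell$ and $f\mapsto f\ell'$ from $C_c(G)$ onto $\pi^\vee$ and $\pi$. The invariance of the distribution $f\mapsto\ell(f\ell')$ gives
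\[
\langle f_1\ell',f_2\ell\rangle=\langle f_2^\vartheta\ell',f_1^\vartheta\ell\rangle .
\]
So $\vartheta$ exchanges the kernels of the two surjections. Hence $\pi^\vee\cong\pi^\vartheta$, and by Schur's lemma $\ell'$ determines $\ell$ up to a scalar.
\end{proof}

\subsection{Proof of the first part of Theorem \ref{T:B}}\label{SS:B1}
The bound is Proposition \ref{P:GK}. Since $\pi^\vee\cong\bar\pi$, formula \eqref{E:seesaw} shows that the dimension is $1$ if and only if $\Theta(\pi)$ is $\psi_1$-generic.

In that case, let $\sigma$ be the image of $\Theta(\pi)$ in the space of Whittaker functions. The Bernstein center of $S$ acts on the line $\Theta(\pi)_{U,\psi_1}$ by a character, so it acts on $\sigma$ by the same character. Each Bernstein component of the Gelfand--Graev representation is finitely generated \cite{BH}. By duality, the Whittaker functions with a given character of the center form a module of finite length. Thus $\sigma$ has finite length.

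Finally, let $\pi$ be the minimal representation of $G=E_6$, and apply Proposition \ref{P:MS} to it. Here the characters of $\cN/Z$ form $\wedge^3F^6$, and $\Omega$ is the set of decomposable tensors. We may assume that $H=F_4$ meets $\cM\cN$ in its own Heisenberg parabolic, with radical $N_H$. The characters trivial on $N_H$ are the tensors $v\wedge\omega_{\Sp}$, where $v\in F^6$ and $\omega_{\Sp}$ is the bivector fixed by $\Sp_6\subset H$. None of them lies in $\Omega$, so $\pi_{N_H}=\pi_{\cN}$. The highest coroot takes values in $H$, and it acts on $\pi_\cN$ by $|t|^3$ and $|t|^4$. Hence $\pi_H=0$. \qed

\subsection{Choosing $\sigma$ irreducible}
Let $\pi$ be hermitian with $\pi_H\ne0$, and let $\sigma$ be as in \S\ref{SS:B1}. The constituents of $\sigma$ share one cuspidal support. One of them, $\sigma_0$, is the only $\psi_1$-generic constituent of $\Theta(\pi)$.

\begin{lemma}\label{L:irr}
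If $\sigma$ is tame, then $\Theta(\pi)$ is irreducible.
\end{lemma}

\begin{proof}
Let $\sigma_1$ be an irreducible quotient of $\sigma$, so that $\pi$ is a quotient of $\Theta(\sigma_1)$. By Lemma \ref{L:triv}, the normal subgroup $G_1$ acts non-trivially on $\pi$. Hence $\pi$ is a quotient of $\Tf(\sigma_1)$. By Propositions \ref{P:form} and \ref{P:detect}, the hermitian dual of $\Tf(\sigma_1)$ is $\Tf(\sigma_1^*)$. So $\pi\cong\pi^*$ embeds into $\Tf(\sigma_1^*)$, and Proposition \ref{P:detect} gives $\pi_{N,\xi}\ne0$.

Now $\Theta(\pi)\otimes\pi_{N,\xi}$ is a non-zero quotient of \eqref{E:coeff}. The vectors in \eqref{E:coeff} fixed by a compact open subgroup of $S$ form a finitely generated module over $\SL(A)\times\SL(B)$. So $\pi_{N,\xi}$ is finitely generated, and it has an irreducible quotient $\tau=\tau_A\boxtimes\tau_B$. Therefore $\Theta(\pi)$ is a quotient of $(\Pi_{N,\xi}\otimes\tau^\vee)_{\SL(A)\times\SL(B)}$.

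The first summand of \eqref{E:coeff} contributes $\tau_A^\vee$ to this module if $\tau_B$ is trivial, and nothing otherwise. The second summand behaves symmetrically. So the module is irreducible, or else $S$ acts trivially on it. The latter is impossible, since $\Theta(\pi)$ is generic.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{T:B}]
Suppose first that the representation induced from the cuspidal support of $\sigma$ is irreducible. Then every irreducible quotient of $\sigma$ is $\sigma_0$, and we are done.

By the theory for $\GL_3$ and \cite{T2}, reducibility occurs only for a principal series $\mu_1\times\mu_2\times\mu_3$, and only in two situations. Either some $\mu_i/\mu_j$ equals $|\cdot|$, or the set $\{\mu_i\}$ is stable under a non-trivial twist.

Identify $F^3\otimes J$ with its dual by the dot product and the trace form. Interchanging the last two summands of \eqref{E:grading} gives, with a suitable sign, an automorphism $\iota$ of $\mathfrak e$; see the bracket formulas in \cite{Ru}. It induces $s\mapsto s^{-\top}$ on $S$ and $\vartheta$ on $G$. Since $\bar\pi\cong\pi^\vartheta$, we get $\overline{\Theta(\pi)}\cong\Theta(\pi)^\iota$. Both operations preserve $\psi_1$-genericity, so $\bar\sigma_0\cong\sigma_0^\iota$. Thus the inducing character is Weyl conjugate to its hermitian dual. In particular, its real part is conjugate to $(\kappa,0,-\kappa)$ with $\kappa\geq0$.

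Stability under a twist forces $\kappa=0$. If instead some $\mu_i/\mu_j=|\cdot|$, then the principal series has a non-generic constituent, and $\kappa=1/2$ or $1$. When $\kappa=1$, the hermitian symmetry forces the cuspidal support to be that of the trivial representation. So $\kappa<m/2-1$ outside the exceptions listed in the theorem, and Lemmas \ref{L:tame} and \ref{L:irr} finish the proof.
\end{proof}

\begin{rmk}\label{R:B}
Exceptions do occur. For $n=6$ the trivial representation of $G$ is distinguished, but by \cite[Proposition 5.2]{BGS} it is not a lift of an irreducible generic representation. For $n=7$ the representation $1_{\GL_4}\times1_{\GL_2}$ is distinguished \cite{OS}. By the proof of \cite[Proposition 7.2]{BGS}, its big theta lift is a quotient of the one in the previous example, so it has no irreducible generic quotient either.

The first part of Theorem \ref{T:B} also holds for $G=\SL_3\times\SL_3$. There the bound is Schur's lemma, and the rest of the argument is unchanged.
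\end{rmk}

\end{document}
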